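# Delaunay Triangulations of Bounded Spread in Four and More Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spread $\Delta$ of a finite point set is the ratio of its largest to its smallest pairwise distance. Erickson proved that Delaunay triangulations in $\mathbb R^3$ have complexity $O(\Delta^3)$, and conjectured the bound $O(\Delta^d)$ in $\mathbb R^d$. We show that the conjecture is false for every $d\ge4$. In $\mathbb R^4$ the worst-case complexity is $\Theta(\Delta^5)$, and in $\mathbb R^d$ it is $\Omega(\Delta^{\lfloor d^2/4\rfloor})$.

For inputs with $b$-bit coordinates, and up to factors polynomial in $b$, we determine the exponent exactly for convex hulls, where it is $\lfloor d^2/4\rfloor$, and for weighted Delaunay triangulations, where it is $\lfloor (d+1)^2/4\rfloor$. The upper bounds extend the angular stability that Agarwal et al. introduced for moving points in the plane.

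## 1 Introduction

Consider a set $P$ of $n$ points in $\mathbb R^d$, with $d$ fixed. A subset $\sigma\subseteq P$ spans a *Delaunay simplex* if some ball has $\sigma$ on its boundary and the rest of $P$ outside. In general position these simplices form the *Delaunay triangulation* $\mathrm{DT}(P)$, the dual of the Voronoi diagram. Its *complexity* is its number of faces of all dimensions. More generally, given weights $w_p$, the lower convex hull of the points $(p,|p|^2-w_p)$ projects to the *weighted Delaunay* (or *regular*) *triangulation*.

The complexity of $\mathrm{DT}(P)$ is $O(n^{\lceil d/2\rceil})$ [12], and this is tight. The standard extremal examples lie along curves, and so their *spread*
$$\Delta=\frac{\max_{p,q\in P}|p-q|}{\min_{p\ne q\in P}|p-q|}$$
is large. It is therefore natural to look for bounds in terms of $\Delta$. Packing gives $n=O(\Delta^d)$, and hence the bound $O(\Delta^{d\lceil d/2\rceil})$. A perturbed grid gives the lower bound $\Omega(\Delta^d)$.

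Erickson [8] proved that the grid is asymptotically extremal in $\mathbb R^3$, and conjectured that the complexity is $O(\Delta^d)$ in every dimension. In particular, sets of spread $O(n^{1/d})$ would always have Delaunay triangulations of linear size. To our knowledge the conjecture has remained open for every $d\ge4$. This paper settles it.

**Related work.** Erickson [7] first proved the bounds $O(\Delta^4)$ and $\Omega(\min\{\Delta^3,n\Delta,n^2\})$ in $\mathbb R^3$. In [8] he improved the upper bound to $O(\Delta^3)$, and constructed weighted Delaunay triangulations in $\mathbb R^3$ of complexity $\Omega(n\Delta)$. Better bounds are known under stronger assumptions, for instance for random points in a ball [6], for uniform samples of generic surfaces [5], and for uniform samples of polyhedra in any dimension [3].

Our starting point is the work of Agarwal, Gao, Guibas, Kaplan, Rubin and Sharir [2] on a different problem, the maintenance of Delaunay edges of moving points in the plane. They call an edge $\alpha$-stable if its endpoints see the dual Voronoi edge at an angle of at least $\alpha$. A stable edge is detected along one of $O(1/\alpha)$ fixed directions, which makes such edges easy to control. An unstable edge comes from nearly cocircular points. We use this dichotomy, though none of the theorems of [2].

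**Our results.** ***Four dimensions:*** We measure the angle at which a point sees the centers of its empty balls. If the angle is small, then the neighbors of the point are nearly cospherical. Among nearly cospherical points, those with a larger angle are confined to a few surfaces of codimension two. Thus the stability threshold is not fixed in advance: each point supplies the threshold for its own neighbors.

**Theorem 1.1.** *The maximum complexity of the Delaunay triangulation of a set in $\mathbb R^4$ of spread at most $\Delta$ is $\Theta(\Delta^5)$.*

***Higher dimensions:*** The exponent grows quadratically with $d$.

**Theorem 1.2.** *For every $d\ge2$ and all large $\Delta$, there exist in $\mathbb R^d$*

*(i) a set of spread at most $\Delta$ whose convex hull, and hence whose Delaunay triangulation, has $\Omega(\Delta^{\lfloor d^2/4\rfloor})$ faces, and*

*(ii) a weighted set of spread at most $\Delta$ whose weighted Delaunay triangulation has $\Omega(\Delta^{\lfloor (d+1)^2/4\rfloor})$ faces.*

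*The coordinates and weights can be taken to be integers with $O(\log\Delta)$ bits.*

Since $\lfloor d^2/4\rfloor>d$ for $d\ge5$, Theorems 1.1 and 1.2 disprove the conjecture for all $d\ge4$. We also prove upper bounds with the same two exponents.

**Theorem 1.3.** *Let $P\subset\mathbb R^d$ have spread $\Delta$, and let its coordinates and weights be $b$-bit integers.*

*(i) The convex hull of $P$ has $O(\Delta^{\lfloor d^2/4\rfloor}\,b^{k(k-1)})$ faces, where $k=\lfloor d/2\rfloor$.*

*(ii) The weighted Delaunay triangulation of $P$ has $O(\Delta^{\lfloor (d+1)^2/4\rfloor}\,b^{k(k-1)})$ faces, where $k=\lceil d/2\rceil$. For $d=3$ it has $O(n\Delta b^2)$ faces.*

The smallest distance in $P$ may be exponential in $b$, so volume bounds for lattice simplices do not yield Theorem 1.3. The last bound matches Erickson's $\Omega(n\Delta)$ up to the factor $b^2$.

Theorem 1.3 is the only upper bound here that depends on precision. For $b=\Delta^{o(1)}$, it shows that the exponent for unweighted Delaunay triangulations is $d^2/4+O(d)$. We do not determine that exponent exactly for $d\ge5$.

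Section 3 proves Theorem 1.1, where stability takes its simplest form. Section 4 develops the general notion and proves Theorem 1.3. Section 5 proves Theorem 1.2.

## 2 Preliminaries

Implicit constants depend only on the dimension and on the number of vertices of the faces considered, unless stated otherwise. In the theorems, $P$ is in *general position*: no $d+1$ of its points, and no $d+2$ of the lifted points, lie on a hyperplane.

**Certificates.** Given heights $h:P\to\mathbb R$, a *certificate* for $\sigma\subseteq P$ is a function $h-\ell$, with $\ell$ affine, that vanishes on $\sigma$ and is positive on $P\setminus\sigma$. It shows that $\sigma$ spans a face of the lower hull of the points $(p,h(p))$.

If $\sigma$ is affinely independent, then it keeps a certificate when the points and heights are moved slightly, because a small change of $\ell$ restores the zeros. Our constructions can therefore be perturbed into general position.

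**Standard facts.** We use the following.

- (F1) The number of faces of a simplicial $(m-1)$-sphere is at most a constant times the number of its faces with at most $\lfloor m/2\rfloor$ vertices. This follows from the Dehn–Sommerville relations [11].
- (F2) A nonnegative affine function on a convex body in $\mathbb R^m$ is at most $m+1$ times its value at the centroid [14].
- (F3) After a linear change of coordinates, any norm on $\mathbb R^m$ is within a factor $\sqrt m$ of the Euclidean norm. This is John's theorem [14].

**Packing.** Suppose that some objects are described by $O(1)$ vectors of length $O(1)$ each. To *group them up to $\gamma$* is to split them into $O_\gamma(1)$ groups in which corresponding vectors differ by at most $\gamma$. We always take $\gamma$ to be a sufficiently small constant.

Vectors $v_1,\dots,v_k$ of a normed space are *$\alpha$-independent* if $\|\sum c_iv_i\|\ge\alpha\max|c_i|$ for all real $c_i$. The next lemma is a discrete form of the classical argument that bounds the dimension of the singular set of a convex surface [4].

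**Lemma 2.1.** *Let $v_1,\dots,v_k\in\mathbb R^m$ be $\alpha$-independent, with span $V$. Let $Q\subset\mathbb R^m$ have spread at most $\Delta$, and suppose that*
$$|\langle v_i,q-q'\rangle|\le\frac{\alpha}{2k}|q-q'|\qquad\text{for all } i \text{ and all } q,q'\in Q.$$
*Then orthogonal projection along any subspace of $V$ shrinks the distances in $Q$ by a factor of at most $2$. In particular, $|Q|=O(\Delta^{m-k})$.*

*Proof.* Let $w=\sum c_iv_i$ be the component of $q-q'$ in $V$. Since $|c_i|\le|w|/\alpha$, we have
$$|w|^2=\sum c_i\langle v_i,q-q'\rangle\le\tfrac12|w|\,|q-q'|.$$
So $|w|\le|q-q'|/2$, which gives the first assertion. The second follows by packing in $V^\perp$. ∎

We will usually verify the hypothesis by the following observation:
$$\langle v,x\rangle\ge0\ge\langle v',x\rangle\ \text{ and }\ |v-v^*|,|v'-v^*|\le\gamma\quad\Longrightarrow\quad|\langle v^*,x\rangle|\le\gamma|x|.\tag{1}$$

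## 3 $\mathrm{DT}(P)$ in Four Dimensions

We first bound the number of edges in any dimension.

**Theorem 3.1.** *For $d\ge4$, the Delaunay triangulation of a set in $\mathbb R^d$ of spread $\Delta$ has $O(\Delta^{2d-3})$ edges.*

Let the smallest distance in $P$ be $1$. As in [7], we classify the edges by length. Fix a power of two $r$ with $1\le r\le\Delta$, and let $E_r$ be the set of Delaunay edges with length in $[r,2r)$. Scale by $1/r$, so that these lengths lie in $[1,2)$ and the smallest distance is $1/r$.

For each $e\in E_r$, fix a ball with the endpoints of $e$ on its boundary and all other points outside. Let $c$ be its center and $1/\kappa_e$ its radius, so $\kappa_e\le2$. For an endpoint $q$ of $e$, let $u_{q,e}$ be the unit vector from $q$ toward $c$. The function
$$\xi_e(z)=\frac{\kappa_e}{2}|z-q|^2-\langle u_{q,e},z-q\rangle$$
equals $\frac{\kappa_e}{2}(|z-c|^2-\kappa_e^{-2})$. Hence it does not depend on the choice of $q$, it is nonnegative on $P$, and it vanishes at both endpoints of $e$.

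**Claim 3.2.** *Let $q$ and $q'$ be endpoints of edges $e,e'\in E_r$, respectively, and put $u=u_{q,e}$ and $u'=u_{q',e'}$.*

*(i) $|\langle u,q'-q\rangle|\le(|q'-q|+|u-u'|)\,|q'-q|$.*

*(ii) If $q=q'$, then $|\kappa_e-\kappa_{e'}|\le2|u-u'|$.*

*Proof.* The inequality $\xi_e(q')\ge0$ gives $\langle u,q'-q\rangle\le|q'-q|^2$. The inequality $\xi_{e'}(q)\ge0$ gives $\langle u',q'-q\rangle\ge-|q'-q|^2$. Together they imply (i).

For (ii), let $a$ be the other endpoint of $e$. From $\xi_e(a)\le\xi_{e'}(a)$ we get
$$\tfrac12(\kappa_e-\kappa_{e'})|a-q|^2\le\langle u-u',a-q\rangle.$$
As $|a-q|\ge1$, this gives $\kappa_e-\kappa_{e'}\le2|u-u'|$. The reverse inequality is symmetric. ∎

**Lemma 3.3.** *The edges of $E_r$ have $O(\Delta^d/r)$ distinct endpoints.*

*Proof.* Cover $P$ by $O((\Delta/r)^d)$ unit cubes. Choose one incident edge $e$ for each endpoint $q$, and in each cube group the endpoints up to $\gamma$ by $q$ and $u_{q,e}$. By Claim 3.2(i), each group satisfies Lemma 2.1 with $k=1$. So it has $O(r^{d-1})$ points. ∎

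**Sectors.** Partition the unit sphere into $O(1)$ cells of diameter at most $1$. For a point $q$ and a cell $C$, the *sector* $(q,C)$ consists of the edges $e\in E_r$ at $q$ with $u_{q,e}\in C$. Its *width* is the diameter of the set of these vectors $u_{q,e}$. Width plays the role of the stability angle of [2].

Every edge lies in one sector at each of its endpoints. Direct it toward the endpoint with the wider sector, breaking ties arbitrarily.

**Lemma 3.4.** *Every sector has $O(r^{d-2})$ outgoing edges.*

*Proof.* Consider a sector at a point $p$, which we take as the origin, and let $\theta$ be its width. If $\theta=0$, then by Claim 3.2(ii) all its edges have the same ball, so it has only one edge. Assume $\theta>0$, and fix an edge $e_0$ of the sector.

Let $e=pq$ be an outgoing edge, and put $u_q=u_{q,e}$. By Claim 3.2(ii),
$$\xi_e=\xi_{e_0}+\theta g_q,$$
where $g_q$ is a quadratic polynomial with coefficients $O(1)$.

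The sector at $q$ that contains $e$ has width at least $\theta$. It therefore contains an edge $e'$ for which $\beta=|u_q-u_{q,e'}|$ satisfies $\theta/2\le\beta\le1$. Put
$$f_q=\frac{\xi_{e'}-\xi_e}{2\beta},\qquad v_q=\nabla f_q(q)=\frac{u_q-u_{q,e'}}{2\beta}.$$
By Claim 3.2(ii) and $|q|<2$, the quadratic polynomial $f_q$ also has coefficients $O(1)$. We have $|v_q|=1/2$ and $\langle u_q,v_q\rangle=\beta/4\le1/4$. So $u_q$ and $v_q$ are $\alpha$-independent for an absolute constant $\alpha$.

The function $\xi_e+\theta f_q$ is a convex combination of $\xi_e$ and $\xi_{e'}$. Thus both functions
$$F_q=\xi_{e_0}+\theta g_q\qquad\text{and}\qquad G_q=\xi_{e_0}+\theta(g_q+f_q)$$
are nonnegative on $P$ and vanish at $q$.

Group the points $q$ up to $\gamma$ by $q$, $u_q$, $v_q$ and the coefficients of $g_q$ and $f_q$. For $q,q'$ in one group,
$$0\le F_q(q')\le F_q(q')+F_{q'}(q)=(F_q-F_{q'})(q')-(F_q-F_{q'})(q)=O(\gamma\theta|q-q'|).$$
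The last step holds because $\xi_{e_0}$ cancels in $F_q-F_{q'}$. The same estimate holds for $G_q(q')$. Subtracting and dividing by $\theta$, we obtain $|f_q(q')|=O(\gamma|q-q'|)$.

Now $f_q(q')=\langle v_q,q'-q\rangle+O(|q-q'|^2)$ and $|q-q'|\le\gamma$, so
$$|\langle v_q,q'-q\rangle|=O(\gamma|q-q'|).$$
Claim 3.2(i) gives the same bound for $|\langle u_q,q'-q\rangle|$. Both bounds persist when $u_q,v_q$ are replaced by the vectors of one fixed member of the group. By Lemma 2.1 with $k=2$, the group has $O(r^{d-2})$ points. ∎

*Proof of Theorem 3.1.* By Lemmas 3.3 and 3.4, $|E_r|=O(\Delta^dr^{d-3})$. Sum over the powers of two $r\le\Delta$. ∎

For the lower bound we imitate the Veronese surface, any two points of which can be cut out by a supporting hyperplane (see [10] for such embeddings).

**Lemma 3.5.** *For all large $N$ there is a set in $\mathbb R^4$ of spread $O(N)$ with $\Omega(N^5)$ Delaunay edges.*

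*Proof.* Obtain $Z\subset\mathbb R^2$ by moving each point of $\{1,\dots,N\}^2$ by less than $1/10$, so that no three points are collinear. Let $c_1,\dots,c_N$ be the vertices of a regular $N$-gon of circumradius $N$ centered at the origin. Put $n_i=c_i/N$, and let $t_i$ be a unit vector orthogonal to $n_i$. For $z=(x,y)\in Z$, define
$$p(i,z)=\big(z,\ c_i+\varepsilon xy\,t_i-\varepsilon^2y^2\,n_i\big)\in\mathbb R^2\times\mathbb R^2 .$$
For small $\varepsilon>0$ these points have spread $O(N)$. In the rest of this proof $N$ is fixed and $\varepsilon\to0$, so implicit constants in powers of $\varepsilon$ may depend on $Z$.

Fix $i$, and let $z_1,z_2\in Z$ lie on a line $y=sx+c$ with $0<s<1$. For a suitable affine function $\ell$,
$$(y-sx-c)^2=(1-s^2)y^2-2sxy+s^2|z|^2+\ell(z).$$
On $\mathbb R^2\times\mathbb R^2$ define
$$F(z,v)=(1-s^2)\langle n_i,c_i-v\rangle-2s\varepsilon\langle t_i,v-c_i\rangle+\varepsilon^2\big(s^2|z|^2+s^2|v-c_i|^2+\ell(z)\big).$$
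Then
$$F(p(i,z))=\varepsilon^2(y-sx-c)^2+O(\varepsilon^4),$$
and for $l\ne i$,
$$F(p(l,z))=(1-s^2)\langle n_i,c_i-c_l\rangle+O(\varepsilon),$$
where $\langle n_i,c_i-c_l\rangle>0$.

Subtract from $F$ an affine function of $z$ with coefficients $O(\varepsilon^4)$, so that it vanishes at $p(i,z_1)$ and $p(i,z_2)$. For small $\varepsilon$ the result is positive at all the other points. Its quadratic part is $\varepsilon^2s^2(|z|^2+|v|^2)$, so it is nonpositive exactly on a ball. Hence $p(i,z_1)p(i,z_2)$ is a Delaunay edge.

There are $N$ choices of $i$ and $\Omega(N^4)$ choices of $z_1,z_2$. All these edges survive a small perturbation into general position. ∎

*Proof of Theorem 1.1.* The lower bound is Lemma 3.5. For the upper bound, join the boundary of $\mathrm{DT}(P)$ to one new vertex. This gives a simplicial $4$-sphere with $n+1$ vertices and at most $n$ new edges. Now apply (F1), Theorem 3.1, and $n=O(\Delta^4)$. ∎

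**Remark.** For $d=3$ the same argument gives $O(\Delta^3\log\Delta)$, within a logarithmic factor of the bound in [8].

## 4 Stability under Rescaling

For faces with more vertices, we call a face stable if its supporting functions span a wide three-dimensional cone after a suitable rescaling. A stable face is then also a face of one of $O(1)$ fixed projections to two dimensions lower. This is our analogue of the fixed directions of [2], and it allows an induction.

An *$(m,j,\Delta,L)$-system*, where $L\ge1$, consists of

- a finite set $Q\subset\mathbb R^m$ of spread at most $\Delta$,
- a family $H$ of $j$-element subsets of $Q$, called *faces*, and
- for each $\sigma\in H$, an affine function $\xi_\sigma$ that vanishes on $\sigma$ and takes values in $[2^{-L},1]$ on $Q\setminus\sigma$.

No general position is assumed in this definition.

**Proposition 4.1.** *In every $(m,j,\Delta,L)$-system one can choose a head in each face so that the following holds. For every $(j-1)$-set $\rho$, the number of points $q$ such that $\rho\cup\{q\}$ is a face with head $q$ is*
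$$O\big(\Delta^{\max\{0,\,m-2j+1\}}\,L^{2j-2}\big).$$

We may assume that $|H|\ge2$, that $Q$ has diameter $1$, and that $Q$ affinely spans $\mathbb R^m$. Let $o$ be the centroid of $\operatorname{conv}Q$, and rescale each $\xi_\sigma$ so that $\xi_\sigma(o)=1$. By (F2) we then have $2^{-L}\le\xi_\sigma\le m+1$ on $Q\setminus\sigma$. Below, inequalities between functions refer to their values on $Q$. Until the proof of the proposition, assume $j\ge2$.

**Frames.** An affine function $y>0$ defines a norm on the affine functions,
$$\|\eta\|_y=\max_{p\in Q}\frac{|\eta(p)|}{y(p)}.$$
Two positive functions are *$C$-close* if their ratio lies in $[1/C,C]$.

Put $\varepsilon_t=16(m+1)2^{-t}$, and let $T=O(L)$ be the first integer with $\varepsilon_T<2^{-L}/4$. For each $t=0,\dots,T$, choose a maximal subset of $\{\xi_\sigma+\varepsilon_t:\sigma\in H\}$ in which no two functions are $2$-close. Its members are the *frames of depth $t$*. For each face $\sigma$, fix a frame $\Phi_t(\sigma)$ of depth $t$ that is $2$-close to $\xi_\sigma+\varepsilon_t$. There is only one frame of depth $0$.

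For constant $C$, only $O(1)$ frames of a given depth are $C$-close to a given function $y$. Indeed, in the norm $\|\cdot\|_y$ they have length at most $C$ and pairwise distances at least $1/C$.

Frames are nets in a Hilbert-type metric, an idea familiar from cap coverings of convex bodies [9, 1].

**Stable sets.** Let $\alpha=\alpha(m)>0$ be the constant provided by Lemma 4.2 below. A $(j-1)$-set $\rho$ is *stable* in a frame $y$ of depth $t$ if $y\le2\varepsilon_t$ on $\rho$, and there are affine functions $\eta_1,\eta_2,\eta_3$ such that

- (S1) $0\le\eta_i\le3y$, and $\eta_i$ vanishes on $\rho$, for each $i$;
- (S2) $\eta_1+\eta_2+\eta_3\ge2^{-L}$ on $Q\setminus\rho$;
- (S3) $\eta_1,\eta_2,\eta_3$ are $\alpha$-independent in $\|\cdot\|_y$.

Let $\sigma_1,\sigma_2,\sigma_3$ be distinct faces containing a $(j-1)$-set $\rho$, and write $\xi_i=\xi_{\sigma_i}$. Let $d_i(t)$ be the distance from $\xi_i$ to the segment joining the other two functions, in the norm $\|\cdot\|_{\xi_i+\varepsilon_t}$.

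**Lemma 4.2.** *If $d_1(t),d_2(t),d_3(t)\ge1/8$, then $\rho$ is stable in $\Phi_s(\sigma_i)$ for some $i$ and some $s\le t$.*

*Proof.* We have $d_i(0)\le1/16$ and $d_i(s+1)\le2d_i(s)$. Let $s$ be the first depth at which all three distances are at least $1/8$, and write $d_i=d_i(s)$. One of them, say $d_1$, is less than $1/4$.

Put $y_1=\xi_1+\varepsilon_s$ and $\|\cdot\|=\|\cdot\|_{y_1}$. We will use the following comparison:
$$\|\xi_i-\xi_1\|\le\tfrac12\quad\Longrightarrow\quad\xi_i+\varepsilon_s\ge y_1/2\quad\Longrightarrow\quad\|\cdot\|_{\xi_i+\varepsilon_s}\le2\|\cdot\|.\tag{2}$$

Let $z$ be a point of the segment $[\xi_2,\xi_3]$ nearest to $\xi_1$, and put $u=z-\xi_1$. Then $1/8\le\|u\|<1/4$. We claim that there is a function $w$ with
$$\|w\|=1/32,\qquad\operatorname{dist}(u,\mathbb Rw)\ge1/16,$$
such that $z+w$ or $\xi_1+w$ lies in the triangle $\xi_1\xi_2\xi_3$. Call this point of the triangle $z'$.

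Suppose first that $z$ is interior to the segment. By convexity of the norm, $\xi_1$ is at distance at least $1/8$ from the whole line through $\xi_2$ and $\xi_3$. The segment has length at least $1/16$, since otherwise (2) would give $d_2<1/8$. So we can take $w$ along the segment, with $z'=z+w$.

Otherwise, say $z=\xi_2$. Put $v=\xi_3-\xi_1$, so that $\|v\|\ge1/8$. Suppose that $\|u-\lambda v\|<1/16$ for some real $\lambda$.

- If $0\le\lambda\le1$, then (2) gives $d_2<1/8$.
- If $\lambda>1$, then $\|v-u/\lambda\|<1/16$ and $\|v\|<1/2$, so (2) gives $d_3<1/8$.
- If $\lambda<0$, then $(u+|\lambda|v)/(1+|\lambda|)$ has norm less than $1/16$, so $d_1<1/16$.

Each case is impossible. Hence we can take $w=v/(32\|v\|)$ and $z'=\xi_1+w$. This proves the claim.

We now take $(\eta_1,\eta_2,\eta_3)=(\xi_1,z,z')$ and $y=\Phi_s(\sigma_1)$. On $\rho$ we have $y\le2y_1=2\varepsilon_s$. Each $\eta_i$ lies in the triangle and is at most $\frac32y_1\le3y$, which gives (S1).

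The function $\xi_1$ is at least $2^{-L}$ off $\sigma_1$. At the single point of $\sigma_1\setminus\rho$, both $\xi_2$ and $\xi_3$, and hence $z$, are at least $2^{-L}$. This gives (S2).

For (S3), suppose that $\|a\xi_1+bu+cw\|\le1$. Since $u(o)=w(o)=0$ and $o\in\operatorname{conv}Q$, evaluation at $o$ gives $|a|\le y_1(o)=O(1)$. The claim then gives $|b|=O(1)$, and so $|c|=O(1)$. Thus $\xi_1,u,w$ are independent with a constant that depends only on $m$. The same follows for $\xi_1,z,z'$, and for the equivalent norm $\|\cdot\|_y$. ∎

A face $\sigma$ *stops* at the first depth $t\le T$ at which one of its $(j-1)$-subsets is stable in $\Phi_t(\sigma)$. We call $\Phi_t(\sigma)$ its *stopping frame*. A face that never stops is *terminal*.

**Lemma 4.3.** *For every $(j-1)$-set $\rho$, the faces containing $\rho$ have $O(L^2)$ distinct stopping frames, and $O(L)$ of these faces are terminal.*

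*Proof.* Fix $t$. Take $M$ faces that contain $\rho$, have not stopped at any depth up to and including $t$, and have distinct frames $\Phi_t$. We show that $M=O(L)$.

By Lemma 4.2, among any three of these faces there is one with $d_i(t)<1/8$. Its frame is $O(1)$-close to a function
$$\lambda\xi+(1-\lambda)\xi'+\varepsilon_t,\qquad0\le\lambda\le1/2,$$
where $\xi,\xi'$ are the functions of the other two faces, in some order. Round $\lambda$ to $0$ if $\lambda\le\varepsilon_t$, and to a power of two otherwise. This changes the function by a bounded factor and leaves $O(L)$ values of $\lambda$. Each pair of faces therefore accounts for $O(L)$ triples. So $\binom M3\le O(L)\binom M2$, and $M=O(L)$.

If $\sigma$ stops at depth $t+1$, then $\Phi_{t+1}(\sigma)$ is $8$-close to $\Phi_t(\sigma)$. Hence there are $O(L)$ stopping frames at each depth, and $O(L^2)$ in all.

Finally, distinct faces $\sigma,\sigma'$ have distinct frames at depth $T$. Indeed, at a point of $\sigma\setminus\sigma'$ the function $\xi_{\sigma'}+\varepsilon_T$ exceeds $4\varepsilon_T$, while $\xi_\sigma+\varepsilon_T$ equals $\varepsilon_T$. The case $t=T$ above thus bounds the number of terminal faces. ∎

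**Lemma 4.4.** *The sets that are stable in a given frame can be split into $O(1)$ classes with the following property. For each class, a linear map that is injective on the union of the class turns it into the family of faces of an $(m-2,\,j-1,\,O(\Delta),\,L+O(1))$-system.*

*Proof.* Let the frame be $y$, of depth $t$, and write $\varepsilon=\varepsilon_t$. Recall that $\varepsilon\le y=O(1)$. All the stable sets lie in the cap $K=\{p\in Q:y(p)\le2\varepsilon\}$.

We first rescale. Define a norm on $\mathbb R^m$ by
$$\nu(x)=\max\{|\eta(x)-\eta(0)|/\varepsilon:\ \eta\text{ affine},\ \|\eta\|_y\le1\}.$$
The cap $K$ has $\nu$-diameter at most $4$. Also $\nu(x)\ge|x|$, because $\eta=\varepsilon\langle e,\cdot-p_0\rangle$ satisfies $\|\eta\|_y\le1$ for every unit vector $e$ and every $p_0\in Q$. By (F3), we may change coordinates so that $\nu$ is equivalent to the Euclidean norm. In the new coordinates $K$ has spread $O(\Delta)$.

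For every affine $\eta$ that vanishes at some $q\in K$, we have
$$|\nabla\eta|/\varepsilon=\Theta(\|\eta\|_y).\tag{3}$$
To see this, note that the unit ball of the norm dual to $\nu$ is $\{\nabla\eta/\varepsilon:\|\eta\|_y\le1\}$. This gives the upper bound. It also gives an affine $\eta'$ with $\nabla\eta'=\nabla\eta$ and $\|\eta'\|_y=O(|\nabla\eta|/\varepsilon)$. Then $\eta=\eta'-\eta'(q)$, and the constant $\eta'(q)$ has norm at most $2\|\eta'\|_y$. This gives the lower bound.

For each stable set $\tau$, fix functions $\eta_i$ as in (S1)–(S3), and put $n_i(\tau)=\nabla\eta_i/\varepsilon$. By (3), these three vectors have length $O(1)$ and are $\Omega(1)$-independent. In particular, stable sets exist only if $m\ge3$. Group the stable sets up to $\gamma$ by these vectors. The groups are our classes.

Fix a class. Let $Q'\subseteq K$ be its union, let $n_1^*,n_2^*,n_3^*$ be the vectors of one of its members, and let $V$ be their span. If $q\in\tau$ and $q'\in\tau'$, with $\tau,\tau'$ in the class, then (S1) gives
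$$\langle n_i(\tau),q'-q\rangle\ge0\ge\langle n_i(\tau'),q'-q\rangle.$$
By (1), Lemma 2.1 applies to $Q'$. Put $n^*=n_1^*+n_2^*+n_3^*$, let $U$ be the two-dimensional subspace of $V$ orthogonal to $n^*$, and let $\pi$ be the orthogonal projection along $U$. Then $\pi$ is injective on $Q'$, and $\pi(Q')\subset U^\perp\cong\mathbb R^{m-2}$ has spread $O(\Delta)$.

For $\tau$ in the class, choose $\lambda_1,\lambda_2,\lambda_3$ so that the component of $\sum\lambda_in_i(\tau)$ in $V$ is $n^*$. This linear system is an $O(\gamma)$-perturbation of a well-conditioned system with solution $(1,1,1)$. So it has a solution with all $\lambda_i\in[1/2,2]$.

The gradient of $\sum\lambda_i\eta_i$ is orthogonal to $U$, so this function factors through $\pi$. It vanishes on $\tau$, and by (S1) and (S2) it lies between $2^{-L-1}$ and $O(1)$ on $Q'\setminus\tau$. After division by a constant, it is the required function for the face $\pi(\tau)$. ∎

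*Proof of Proposition 4.1.* We use induction on $j$. For $j=1$, the faces are single points $q$. Group them up to $\gamma$ by the unit vector $\nabla\xi_{\{q\}}/|\nabla\xi_{\{q\}}|$. By (1) and Lemma 2.1 with $k=1$, there are $O(\Delta^{m-1})$ faces.

Let $j\ge2$. For every frame and every class of Lemma 4.4, use the induction hypothesis to choose a head in each set of the class. For a nonterminal face $\sigma$, fix a $(j-1)$-subset $\tau$ that is stable in the stopping frame of $\sigma$. Give $\sigma$ the head that $\tau$ has in this frame. Give the terminal faces arbitrary heads.

Now fix $\rho$, and count the faces $\sigma=\rho\cup\{q\}$ with head $q$. By Lemma 4.3, $O(L)$ of them are terminal. For the others there are $O(L^2)$ choices of the stopping frame, $O(1)$ choices of the class of $\tau$, and $j-1$ choices of the point $p\in\sigma\setminus\tau$, which lies in $\rho$.

Once these are fixed, $(\rho\setminus\{p\})\cup\{q\}$ is a set with head $q$ in a fixed class. By induction, the number of such $q$ is
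$$O\big(\Delta^{\max\{0,\,(m-2)-2(j-1)+1\}}L^{2j-4}\big).$$
Multiplying by $O(L^2)$ gives the asserted bound. ∎

*Proof of Theorem 1.3.* Consider a simplicial polytope spanned by a set $Q\subset\mathbb R^m$ of points with $O(b)$-bit integer coordinates. Each facet is defined by an affine function that is nonnegative on $Q$ and has $O(b)$-bit integer coefficients. There are $2^{O(b)}$ facets. Summing over the facets that contain a face $\sigma$, we obtain a function that vanishes on $\sigma$ and lies in $[1,2^{O(b)}]$ on $Q\setminus\sigma$. Affine changes of coordinates do not affect these values.

Suppose that some nondegenerate affine image of $Q$ has spread $O(\Delta)$. Then the faces with $j$ vertices form an $(m,j,O(\Delta),O(b))$-system. Let $\varphi_j$ be their number, with $\varphi_0=1$. For $j\le k=\lfloor m/2\rfloor$, Proposition 4.1 gives
$$\varphi_j=O\big(\varphi_{j-1}\,\Delta^{m-2j+1}\,b^{2j-2}\big).\tag{4}$$
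We have $\sum_{j=1}^k(m-2j+1)=\lfloor m^2/4\rfloor$ and $\sum_{j=1}^k(2j-2)=k(k-1)$. So by (F1) the polytope has $O(\Delta^{\lfloor m^2/4\rfloor}b^{k(k-1)})$ faces.

Part (i) is the case $m=d$. For part (ii), take $m=d+1$ and the points $(p,|p|^2-w_p)$. Shrinking the last coordinate makes their spread at most $2\Delta$. When $d=3$, use $\varphi_1\le n$ in (4) with $j=2$. ∎

## 5 Lower Bounds in Higher Dimensions

We add two dimensions at a time, letting a full grid of new points wind around the flat that contains the old ones. The scheme resembles the lexicographic liftings used to build neighborly polytopes [13]. For $D=3$ it gives $\Omega(\Delta^4)$, as does Erickson's weighted construction [8].

**Lemma 5.1.** *For every $D\ge0$ and every integer $N\ge8$, there is a set $P_D\subset[0,2N]^D$ with pairwise distances at least $1/2$, and there are heights $h$ on it, such that $N^{\lfloor(D+1)^2/4\rfloor}$ affinely independent subsets have certificates.*

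*The coordinates and heights are integer multiples of $N^{-O(1)}$. The heights, and the coefficients of the affine parts of the certificates, are bounded by $N^{O(1)}$. The positive values of the certificates are at least $1$.*

*Proof.* For $D=0$ take a single point. For $D=1$ take $\{1,\dots,N\}$ with $h(z)=z^2$. Here each singleton $\{z_0\}$ has the certificate $(z-z_0)^2$.

To pass from $D$ to $D+2$, write the points of $\mathbb R^{D+2}$ as $(z,s,t)$, with $z\in\mathbb R^D$. Keep each old point $z\in P_D$ as $(z,0,0)$, with its old height.

For each of the $N^{D+2}$ triples
$$(z,s,t)\in\{1,\dots,N\}^D\times\{N+1,\dots,2N\}\times\{1,\dots,N\},$$
choose a multiple $\mu$ of $N^{-D-4}$ within $N^{-2}$ of $t/s$. Each triple has at least $N^{D+2}$ candidates, so we can make all the chosen numbers distinct. Add the point $(z,s,\mu s)$, with height $Ms\mu^2$, where $M$ is a sufficiently large power of $N$. Since $|\mu s-t|\le2/N$, all distances remain at least $1/2$.

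Let $\sigma$ be one of the old subsets, with certificate $h-\ell_\sigma$, and let $a=(z_a,s_a,\mu_as_a)$ be a new point. Define
$$\ell(z,s,t)=\ell_\sigma(z)-\frac{\ell_\sigma(z_a)}{s_a}\,s+M(2\mu_at-\mu_a^2s).$$
On the old points, $h-\ell$ agrees with the old certificate. At a new point $(z,s,\mu s)$ its value is
$$Ms(\mu-\mu_a)^2-\ell_\sigma(z)+\ell_\sigma(z_a)\,s/s_a .$$
This is zero at $a$. At every other new point we have $|\mu-\mu_a|\ge N^{-D-4}$, so the value is at least $1$ for a suitable $M=N^{O(1)}$.

Thus $\sigma\cup\{a\}$ has a certificate. It is affinely independent because $s_a\ne0$. The number of subsets has been multiplied by $N^{D+2}$, and
$$\lfloor(D+3)^2/4\rfloor=\lfloor(D+1)^2/4\rfloor+D+2.\qquad∎$$

*Proof of Theorem 1.2.* Let $N$ be a small constant multiple of $\Delta$.

For (ii), take $P_d$ with the weights $w_p=|p|^2-h(p)$. Each of the subsets in Lemma 5.1 is a face of the weighted Delaunay triangulation.

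For (i), take the points $(p,N^{-C}h(p))$, for $p\in P_{d-1}$, where the constant $C$ is large enough that their spread is $O(N)$. Each of the $N^{\lfloor d^2/4\rfloor}$ subsets is a face of their convex hull. In general position, every face of the hull is a face of the Delaunay triangulation.

It remains to achieve general position with few bits. By Cramer's rule and the numerical bounds in Lemma 5.1, all the subsets keep certificates when the points and heights move by at most $N^{-C'}$, for a large constant $C'$. General position requires that $N^{O(1)}$ nonzero polynomials of bounded degree do not vanish. A random such move, on a fine enough grid of mesh $N^{-O(1)}$, achieves this with positive probability. Clearing denominators gives integers with $O(\log N)$ bits. ∎

## 6 Conclusion

The bound $O(\Delta^d)$ for Delaunay triangulations of spread $\Delta$ holds only for $d\le3$. In $\mathbb R^4$ the correct bound is $\Theta(\Delta^5)$, and in general the exponent is quadratic in $d$. Both of our upper bounds come from the same dichotomy: the supporting spheres or hyperplanes of a face either vary enough to confine it to a lower-dimensional problem, or vary so little that one can rescale and look again.

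Two questions remain.

(i) Can the dependence on $b$ be removed from Theorem 1.3? It enters only through the number of frames and terminal faces in Lemma 4.3. Section 3 avoids it by comparing the two endpoints of an edge directly.

(ii) What is the exact exponent for unweighted Delaunay triangulations when $d\ge5$? For $b=\Delta^{o(1)}$ it lies between $\lfloor d^2/4\rfloor$ and $\lfloor(d+1)^2/4\rfloor$. For $d=4$, Theorem 1.1 shows that it equals neither.
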